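\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\OPT}{\textsf{OPT}}

\title{Optimal and Near-Optimal Rounding\\ for Correlation Clustering with Local Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much an individual vertex must lose when the standard LP for correlation clustering is rounded. The best published factor is 5, both for complete graphs and for the one-sided problem on complete bipartite graphs. For bipartite graphs we achieve the optimal factor 3, which determines the integrality gap for every $\ell_p$ objective. For complete graphs we achieve $7/2$ and show that no rounding achieves less than 3. Our clusters there are dense sets for a signed weight function, rather than balls. We also prove that no single clustering can approximate all $\ell_p$ objectives within a factor below $1+\sqrt2$, regardless of running time.
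\end{abstract}

\section{Introduction}

An instance of correlation clustering is a graph $G=(V,E)$ whose edges are labeled positive (similar) or negative (dissimilar). A clustering is a partition of $V$. It \textit{disagrees} with the positive edges that it cuts and with the negative edges that it does not cut. Let $y(v)$ count the disagreements at $v$. The classical objective is $\|y\|_1$. The \textit{local} objectives of Puleo and Milenkovic \cite{PM16} replace this by other norms of $y$, most notably by the \textit{Min Max} objective $\|y\|_\infty$. They considered complete graphs, and also complete bipartite graphs in which only the vertices of one side are charged.

The basic tool for these objectives is \textit{per-vertex rounding}. It turns a solution of the standard LP into a clustering in which each vertex pays at most $\alpha$ times its own fractional cost, and so it handles every monotone norm at once. Puleo and Milenkovic obtained $\alpha=48$ for complete graphs and $\alpha=10$ for bipartite graphs. Charikar, Gupta, and Schwartz \cite{CGS17} lowered both factors to 7, and Kalhan, Makarychev, and Zhou \cite{KMZ19} lowered both to 5.

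Davies, Moseley, and Newman \cite{DMN23} showed that per-vertex rounding is useful even without solving the LP. They wrote down a fractional solution that is within a factor 8 of the Min Max optimum, and then rounded it. The same two steps yield one clustering that is good for all $\ell_p$ objectives \cite{DMN24,CLY24}. This leaves two questions. What is the best factor for per-vertex rounding? And how well can one clustering serve every norm?

\subsection{Our contributions}

We settle the first question for bipartite graphs, narrow it to the interval $[3,7/2]$ for complete graphs, and prove a lower bound for the second. Below, $n=|V|$, and $\LP_x(v)$ is the fractional cost of $v$ in a feasible LP solution $x$ (see Section~\ref{sec:prelim}). Run-times count arithmetic operations.

\begin{theorem}\label{thm:complete}
Given a feasible LP solution $x$ on a complete graph, a deterministic algorithm finds in time $O(n^4)$ a clustering with $y(v)\le \frac72\,\LP_x(v)$ for every $v\in V$.
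\end{theorem}

\begin{theorem}\label{thm:bip}
Given a feasible LP solution $x$ on a complete bipartite graph with sides $L$ and $R$, a deterministic algorithm finds in time $O(|L||R|)$ a clustering with $y(v)\le 3\,\LP_x(v)$ for every $v\in L$.
\end{theorem}

Neither algorithm reads the labels, so the same clustering meets its guarantee for every labeling. Rounding a near-minimizer of the convex function $\|\LP_x\|$ gives the following.

\begin{corollary}\label{cor:norms}
Fix $\eps>0$. For every $\ell_p$ norm, and more generally for every monotone norm for which the relaxation can be solved efficiently, there is a polynomial-time $(7/2+\eps)$-approximation on complete graphs. There is also a $(3+\eps)$-approximation for the one-sided problem on complete bipartite graphs.
\end{corollary}

Next, we bound what any rounding can achieve.

\begin{theorem}\label{thm:gap}
The integrality gap of the standard relaxation is
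\begin{enumerate}
\item[(a)] exactly $3$ for the one-sided $\ell_p$ objective on complete bipartite graphs, for every $p\in[1,\infty]$;
\item[(b)] at least $3$ on complete graphs for the objective $\max_v \omega_v\,y(v)$, with weights $\omega_v\in\{\frac12,1\}$;
\item[(c)] at least $5/2$ on complete graphs for the unweighted Min Max objective.
\end{enumerate}
\end{theorem}

Our last result concerns all clusterings, however they are computed.

\begin{theorem}\label{thm:sim}
For every $c<1+\sqrt2$, there are a finite $p$ and a labeled complete graph on which no clustering is a $c$-approximation for both the $\ell_p$ objective and the Min Max objective.
\end{theorem}

We fall short of a complete answer on complete graphs: we expect the right rounding factor to be 3, but prove only $7/2$. Also, Corollary~\ref{cor:norms} improves the published ratio on complete graphs for $1<p<\infty$, but specialized algorithms do better for $p=1$ and $p=\infty$.

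\subsection{Related work}

Correlation clustering is due to Bansal, Blum, and Chawla \cite{BBC04}. For the $\ell_1$ objective, Chawla, Makarychev, Schramm, and Yaroslavtsev \cite{CMSY15} rounded the standard LP within $2.06$ on complete graphs, and stronger relaxations now give ratios below $1.39$ (see, e.g., \cite{GS26}). Thus Theorem~\ref{thm:gap}(c) shows that the standard LP is strictly weaker for Min Max than for $\ell_1$.

Chawla et al.\ also proved that the $\ell_1$ gap on complete bipartite graphs is 3. Theorem~\ref{thm:bip} attains that factor at each vertex of $L$ separately. The lower bound in Theorem~\ref{thm:gap}(a) is essentially theirs, as is the idea of using the distances $\frac13,\frac23,1$. What we add is a dense, unbalanced instance for which the gap survives on complete graphs.

For Min Max on complete graphs, the 40-approximation of \cite{DMN23} was followed by combinatorial algorithms with ratio 4, by Heidrich, Irmai, and Andres \cite{HIA24}, and ratio 3, by Cao, Roche, and Su \cite{CRS25}. Neither gives a per-vertex rounding. Chatziafratis, Gupta, and Lee \cite{CGL20} showed that a ratio below $4/3$ is \textsf{NP}-hard.

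Simultaneous approximation for this problem was introduced in \cite{DMN24}, where the star graph illustrates the conflict between norms. The instance behind Theorem~\ref{thm:sim} also sets one high-degree vertex against the rest. Cao, Li, and Ye \cite{CLY24} obtained a simultaneous ratio of $63.3$ by rounding a $12.66$-approximate fractional solution with the algorithm of \cite{KMZ19}. Using Theorem~\ref{thm:complete} instead gives a ratio below $44.4$.

\section{Notation and Preliminaries}\label{sec:prelim}

Write $t^+=\max(t,0)$, and let $N_v^+$ and $N_v^-$ be the positive and negative neighborhoods of $v$. In a complete graph each vertex has a positive self-loop, which is never a disagreement. The cluster containing $v$ is $C(v)$.

A \textit{feasible LP solution} is a symmetric function $x:V\times V\to[0,1]$ that has $x_{vv}=0$ and satisfies the triangle inequality. The \textit{fractional cost} of $v$ is
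\[
\LP_x(v)=\sum_{u\in N_v^+}x_{uv}+\sum_{u\in N_v^-}(1-x_{uv}).
\]
Every clustering defines a $0/1$ solution with $\LP_x=y$. Hence $\min_x\|\LP_x\|$ is a lower bound on the optimum, for any norm.

Given a target factor $\alpha\ge 3$, we work with the rescaled distances $s_{uv}=\alpha x_{uv}\in[0,\alpha]$. Define
\[
a(s)=\max(-s,\;s-\alpha+1),\qquad b(s)=\max(1-s,\;s-\alpha).
\]
Note that $b(s)\le(1-s)^+$ on $[0,\alpha]$.

\begin{fact}\label{fact:excess}
For every clustering and every vertex $v$,
\[
y(v)-\alpha\,\LP_x(v)\le\sum_{u\in C(v)}a(s_{uv})+\sum_{u\notin C(v)}b(s_{uv}),
\]
where $u$ ranges over $N_v^+\cup N_v^-$.
\end{fact}

\begin{proof}
Consider the contribution of one edge of length $s$ to the left side. If its ends are together, it contributes $-s$ when positive and $1-(\alpha-s)$ when negative. If its ends are apart, it contributes $1-s$ when positive and $-(\alpha-s)$ when negative.
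\end{proof}

\paragraph{Demand.} For a set $U$ of unclustered vertices, the \textit{demand} and the \textit{ball} of $v$ are
\[
\Phi(v)=\sum_{u\in U}(1-s_{uv})^+,\qquad K_v=\{u\in U: s_{uv}<1\}.
\]
For every $S\subseteq U$ we have
\begin{equation}\label{eq:outside}
\sum_{u\in U\setminus S}b(s_{uv})\le\Phi(v)-\sum_{u\in S}(1-s_{uv})^+.
\end{equation}

\section{Technical Overviews}

\subsection{The KMZ algorithm}

In our notation, the algorithm of \cite{KMZ19} takes $\alpha=5$, finds a vertex of maximum demand, removes everything within distance 2 of it, and repeats. The analysis shows that each step makes a nonpositive contribution to $y(v)-\alpha\LP_x(v)$, for every $v$. We borrow both the demand function and this step-by-step accounting.

The weakness of a ball is its boundary, which may separate a vertex from many vertices very close to it. The center of the ball must pay for this, whichever side of the boundary the vertex lies on.

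\subsection{Our rounding algorithms}

For complete graphs (Section~\ref{sec:dense}), we give each pair the weight $2-s_{uv}$, which may be negative, and look for a set of high average weighted degree. The ball of a maximum-demand vertex is a starting point whose density is at least every demand. The key lemma says that a vertex for which the current set is too expensive points to a denser set. That set is obtained by adding or deleting the vertex, or by splitting the current set according to distance from it. So local search ends at a set that is acceptable to everyone.

For bipartite graphs (Section~\ref{sec:bip}), a vertex of $L$ can join a cluster without affecting any other charged vertex. We take a ball of radius 1 in $R$ and admit exactly those vertices of $L$ that would be harmed by staying out. Section~\ref{sec:lower} contains the lower bounds.

\section{Rounding with Dense Sets}\label{sec:dense}

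This section proves Theorem~\ref{thm:complete}, so $\alpha=7/2$ throughout. For sets $P,Q\subseteq U$ let
\[
f(P,Q)=\sum_{u\in P}\sum_{u'\in Q}(2-s_{uu'}),\qquad f(P)=f(P,P),
\]
and write $f(v,Q)$ for $f(\{v\},Q)$. The \textit{density} of a nonempty set $S$ is $\sigma(S)=f(S)/(2|S|)$. Each term of $f$ is at most 2, so $\sigma(S)\le|S|$.

\begin{definition}
Let $S\subseteq U$. A vertex $v\in S$ is \textit{content} with $S$ if
\[
\sum_{u\in S}a(s_{uv})+\sum_{u\in U\setminus S}b(s_{uv})\le0.
\]
A vertex $v\in U\setminus S$ is \textit{content} with $S$ if $\sum_{u\in S}b(s_{uv})\le0$.
\end{definition}

\subsection{Increasing the density}

The first proposition supplies the starting set.

\begin{proposition}\label{prop:start}
For every $w\in U$, we have $\sigma(K_w)\ge\Phi(w)$.
\end{proposition}

\begin{proof}
The ball $K_w$ contains $w$. By the triangle inequality, $2-s_{uu'}\ge(1-s_{uw})+(1-s_{u'w})$. Summing over $u,u'\in K_w$ gives $f(K_w)\ge2|K_w|\Phi(w)$.
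\end{proof}

Now fix a nonempty set $S\subseteq U$ and a vertex $v\in U$. Let $\theta=5/4$ if $v\in S$, and $\theta=9/4$ if $v\notin S$. These are the breakpoints of $a$ and $b$, respectively. Split $S$ into
\[
X=\{u\in S:s_{uv}\le\theta\},\qquad Z=S\setminus X.
\]
The \textit{candidates} of $v$ are the three sets $S\triangle\{v\}$, $X$, and $Z$. We use the abbreviations
\[
\xi=|X|,\qquad\zeta=|Z|,\qquad A=\sum_{u\in X}(1-s_{uv}),\qquad B=\sum_{u\in Z}(2-s_{uv}).
\]

\begin{proposition}\label{prop:cross}
We have $f(v,S)=\xi+A+B$ and $f(X,Z)\le\xi B+\zeta(\xi-A)$.
\end{proposition}

\begin{proof}
The identity follows from the definitions. For $u\in X$ and $u'\in Z$, the triangle inequality gives $2-s_{uu'}\le(2-s_{u'v})+s_{uv}$. Sum this over all such pairs, and use $\sum_{u\in X}s_{uv}=\xi-A$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:main}
Let $\sigma=\sigma(S)$, and suppose that $\Phi(v)\le\sigma$. If $v$ is not content with $S$, then some candidate $T$ of $v$ satisfies $f(T)>2\sigma|T|+\frac12$.
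\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose that $f(T)\le2\sigma|T|+\frac12$ for all three candidates. Recall that $f(S)=2\sigma|S|$.

If $v\in S$, then $f(S\setminus\{v\})=f(S)-2f(v,S)+2$. By Proposition~\ref{prop:cross}, this gives
\begin{equation}\label{eq:member}
\xi+A+B\ge\sigma+\tfrac34.
\end{equation}
If $v\notin S$, then $f(S\cup\{v\})=f(S)+2f(v,S)+2$, which gives
\begin{equation}\label{eq:nonmember}
\xi+A+B\le\sigma-\tfrac34.
\end{equation}
In both cases, $f(X)$ is at most $2\sigma\xi+\frac12$ and also at most $2\xi^2$. Hence $2\sigma\xi-f(X)\ge2\xi(\sigma-\xi)^+-\frac12$, and the same holds for $Z$. Since $2f(X,Z)=2\sigma(\xi+\zeta)-f(X)-f(Z)$, we obtain
\begin{equation}\label{eq:split}
f(X,Z)\ge\xi(\sigma-\xi)^++\zeta(\sigma-\zeta)^+-\tfrac12.
\end{equation}
The lemma follows from two claims, which we prove under these assumptions.

\begin{claim}\label{claim:in}
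If $v\in S$, then $v$ is content with $S$.
\end{claim}

\begin{claim}\label{claim:out}
If $v\notin S$, then $v$ is content with $S$.
\end{claim}
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:in}]
We have $a(s)=-s$ on $X$ and $a(s)=s-\frac52$ on $Z$. Therefore
\[
\sum_{u\in S}a(s_{uv})=(A-\xi)-B-\tfrac{\zeta}{2}.
\]
By \eqref{eq:outside} and $\Phi(v)\le\sigma$, we also have $\sum_{u\in U\setminus S}b(s_{uv})\le\sigma-A$. Suppose that $v$ is not content. Adding the two expressions gives
\begin{equation}\label{eq:B}
B<\sigma-\xi-\tfrac{\zeta}{2}.
\end{equation}
If $\zeta=0$, this says $\sigma>|S|$, which is impossible. So $\zeta\ge1$. Applying Proposition~\ref{prop:cross}, then \eqref{eq:member}, and then \eqref{eq:B},
\begin{align*}
f(X,Z)&\le\xi B+\zeta(\xi-A)\\
&\le(\xi+\zeta)B+\zeta\left(2\xi-\sigma-\tfrac34\right)\\
&<(\xi+\zeta)\left(\sigma-\xi-\tfrac\zeta2\right)+\zeta\left(2\xi-\sigma-\tfrac34\right)\\
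&=\xi(\sigma-\xi)+\tfrac12\zeta(\xi-\zeta)-\tfrac34\zeta.
\end{align*}
Next, observe that
\[
\tfrac12\zeta(\xi-\zeta)\le\xi(\xi-\sigma)^++\zeta(\sigma-\zeta)^+.
\]
If $\zeta\ge\xi$, the left side is nonpositive. If $\zeta<\xi$, the left side is at most $\zeta(\xi-\zeta)=\zeta(\xi-\sigma)+\zeta(\sigma-\zeta)$, and we compare term by term. Since $(\sigma-\xi)+(\xi-\sigma)^+=(\sigma-\xi)^+$, it follows that
\[
f(X,Z)<\xi(\sigma-\xi)^++\zeta(\sigma-\zeta)^+-\tfrac34,
\]
contradicting \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:out}]
We have $b(s)=1-s$ on $X$ and $b(s)=s-\frac72$ on $Z$. Let
\[
W=\sum_{u\in Z}\left(\tfrac72-s_{uv}\right)=B+\tfrac32\zeta.
\]
Then $0\le W\le\frac54\zeta$, and $\sum_{u\in S}b(s_{uv})=A-W$. Suppose that $v$ is not content, so that $A>W$. In particular $\xi\ge1$. If $\zeta=0$, then \eqref{eq:nonmember} gives $\sigma>|S|$, which is impossible. So $\zeta\ge1$. By Proposition~\ref{prop:cross},
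\begin{equation}\label{eq:M}
f(X,Z)\le\xi W-\zeta A-\tfrac12\xi\zeta<M,
\end{equation}
where
\[
M=(\xi-\zeta)W-\tfrac12\xi\zeta=(\xi-\zeta)\left(W-\tfrac\zeta2\right)-\tfrac12\zeta^2.
\]
We show that $M\le\zeta(\sigma-\zeta)^+-\frac12$, so that \eqref{eq:M} contradicts \eqref{eq:split}.

\smallskip\noindent\textbf{Case 1:} $\xi\le\zeta$. The first expression for $M$ gives $M\le-\frac12\xi\zeta\le-\frac12$.

\smallskip\noindent\textbf{Case 2:} $\xi>\zeta$ and $W\le\zeta/2$. The second expression gives $M\le-\frac12\zeta^2\le-\frac12$.

\smallskip\noindent\textbf{Case 3:} $\xi>\zeta$ and $W>\zeta/2$. Here $A+B>2W-\frac32\zeta>-\frac12\zeta$, so \eqref{eq:nonmember} gives $\xi-\frac32\zeta<\sigma-\zeta-\frac34$. Since $W-\zeta/2\le\zeta$,
\[
M\le\zeta\left(\xi-\tfrac32\zeta\right)<\zeta(\sigma-\zeta)-\tfrac34\zeta\le\zeta(\sigma-\zeta)^+-\tfrac12.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:complete}}

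\begin{algorithm}\label{alg:complete}
Start with $U=V$. While $U\ne\emptyset$:
\begin{enumerate}
\item Find $w\in U$ of maximum demand, and set $S=K_w$.
\item While some $v\in U$ is not content with $S$, replace $S$ by the densest nonempty candidate of $v$.
\item Output $S$ as a cluster, and remove it from $U$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Proposition~\ref{prop:start}, Step 2 begins with $\sigma(S)\ge\Phi(v)$ for all $v\in U$. While this holds, Lemma~\ref{lem:main} applies to any vertex that is not content. The candidate it provides is nonempty because $f(\emptyset)=0$. Thus every replacement raises the density by more than $1/(4n)$, and the inequality $\sigma(S)\ge\Phi(v)$ is preserved.

Densities are at most $n$, so Step 2 terminates. Its final set $S$ has density at most $|S|$, so it makes at most $4n|S|$ replacements. Over all clusters there are at most $4n^2$ replacements. Finding a vertex that is not content and evaluating its three candidates takes time $O(n^2)$, as does Step 1. The total time is $O(n^4)$.

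Let $S_1,S_2,\dots$ be the clusters in order, and let $v\in S_t$. For $i<t$, the vertex $v$ was content with $S_i$ as a non-member, so $\sum_{u\in S_i}b(s_{uv})\le0$. It was content with $S_t$ as a member, so
\[
\sum_{u\in S_t}a(s_{uv})+\sum_{i>t}\sum_{u\in S_i}b(s_{uv})\le0.
\]
Adding these inequalities and applying Fact~\ref{fact:excess} gives $y(v)\le\frac72\LP_x(v)$.
\end{proof}

\section{Optimal Rounding on Bipartite Graphs}\label{sec:bip}

This section proves Theorem~\ref{thm:bip}, so $\alpha=3$ throughout. Now $U$ denotes the unclustered part of $R$, and demands and balls are taken for vertices of $L$. Define
\[
g(s)=(1-s)^+-a(s)=\min(1,\,2-s).
\]

\subsection{Harmed vertices can join}

\begin{lemma}\label{lem:join}
Let $v,w\in L$. If $\sum_{u\in K_w}b(s_{uv})>0$, then $\sum_{u\in K_w}g(s_{uv})\ge\Phi(w)$.
\end{lemma}

\begin{proof}
Let $j=s_{vw}$. For $u\in K_w$, write $t=s_{uw}<1$ and $s=s_{uv}$, so that $j-t\le s\le j+t$. Let $h_u=g(s)-(1-t)$. We must show that $\sum_{u\in K_w}h_u\ge0$.

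\smallskip\noindent\textbf{Case 1:} $j\le1$. Then $2-s\ge1-t$, so every $h_u$ is nonnegative.

\smallskip\noindent\textbf{Case 2:} $j\ge2$. Then $s>1$, so $b(s)\le0$ for every $u\in K_w$. This contradicts the hypothesis.

\smallskip\noindent\textbf{Case 3:} $1<j<2$. It suffices to show that $(2-j)h_u\ge b(s)$ for each $u$, since we can then sum over $K_w$.

If $s\le1$, then $h_u=t$ and $b(s)=1-s\le1-j+t$. The claim follows from
\[
(2-j)t-(1-j+t)=(j-1)(1-t)\ge0.
\]
If $s>1$, then $h_u=1-s+t$, and we bound both terms of $b(s)=\max(1-s,s-3)$. First, $h_u\ge1-s$. Since $1-s<0$ and $0<2-j<1$, this gives $(2-j)h_u\ge1-s$. Second, $h_u\ge1-j\ge-1$ and $s\le j+1$, so $(2-j)h_u\ge j-2\ge s-3$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:bip}}

\begin{algorithm}\label{alg:bip}
Start with $U=R$. While some unclustered vertex of $L$ has positive demand:
\begin{enumerate}
\item Find an unclustered $w\in L$ of maximum demand.
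\item Output the cluster consisting of $K_w$ and every unclustered $v\in L$ with $\sum_{u\in K_w}b(s_{uv})>0$.
\item Remove $K_w$ from $U$.
\end{enumerate}
Make each remaining vertex a singleton.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Fix $v\in L$, and consider the right side of Fact~\ref{fact:excess}, which is a sum over $R$. By Step 2, each ball that is removed while $v$ stays unclustered contributes at most 0. If $v$ is never clustered in the loop, then the final set $U$ contributes at most $\Phi(v)=0$. Otherwise $v$ joins some ball $K_w$. By \eqref{eq:outside}, the current set $U$ then contributes
\[
\sum_{u\in K_w}a(s_{uv})+\sum_{u\in U\setminus K_w}b(s_{uv})\le\Phi(v)-\sum_{u\in K_w}g(s_{uv})\le\Phi(v)-\Phi(w)\le0,
\]
where we used Lemma~\ref{lem:join} and the choice of $w$. Hence $y(v)\le3\,\LP_x(v)$.

An iteration takes time $O(|R|+|L||K_w|)$, including the update of all demands. The balls are disjoint and nonempty, and each iteration clusters $w$ itself. The total time is therefore $O(|L||R|)$.
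\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Integrality gaps}

Let $L=\{1,\dots,m\}$, $R=\{-1,1\}^m$, and $N=2^m$. For $i\in L$ and $u\in R$, label $(i,u)$ positive if $u_i=1$, and negative otherwise. To obtain a complete graph, label all pairs of distinct vertices on the same side negative.

\begin{lemma}\label{lem:cube}
In every clustering of either instance, $\frac1m\sum_{i\in L}y(i)\ge\frac N2\left(1-\frac2{\sqrt m}\right)$.
\end{lemma}

\begin{proof}
For $T\subseteq R$, let $\gamma_i(T)=\sum_{u\in T}u_i$. If $T_i=C(i)\cap R$, then $i$ has exactly $N/2-\gamma_i(T_i)$ disagreements with $R$. The $m$ coordinate functions on $R$ are orthogonal and have squared length $N$. Bessel's inequality thus gives $\sum_i\gamma_i(T)^2\le N|T|$. Summing over the parts into which the clustering divides $R$ gives $\sum_i\gamma_i(T_i)^2\le N^2$. By Cauchy--Schwarz, the average of $\gamma_i(T_i)$ is at most $N/\sqrt m$.
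\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $r\in[\frac13,\frac12]$. Set $x=r$ on positive $L$--$R$ pairs, $x=1$ on negative $L$--$R$ pairs, and $x=2r$ on distinct vertices of the same side. Every two-step path has length at least $2r$. If its ends are on opposite sides, its length is at least $3r\ge1$. So $x$ is feasible. In each part below, we apply Lemma~\ref{lem:cube} and let $m\to\infty$.

(a) Take $r=\frac13$ in the bipartite instance. Then $\LP_x(i)=N/6$ for all $i\in L$, so the fractional $\ell_p$ cost is $m^{1/p}N/6$. The $\ell_p$ cost of a clustering is at least $m^{1/p}$ times the average of $y$ on $L$. The gap is therefore at least 3, and Theorem~\ref{thm:bip} shows that it is at most 3.

In the complete instance, for $i\in L$ and $u\in R$,
\[
\LP_x(i)\le\tfrac12rN+m,\qquad\LP_x(u)\le(1-2r)N+m.
\]

(b) Take $r=\frac13$, with weight 1 on $L$ and $\frac12$ on $R$. The fractional objective is at most $N/6+m$, while every clustering costs at least $(1-o(1))N/2$.

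(c) Take $r=\frac25$. Every fractional cost is at most $N/5+m$, while every clustering again costs at least $(1-o(1))N/2$.
\end{proof}

\subsection{One clustering for all norms}

The instance has two cliques with a sparse random graph between them. Their vertices prefer to keep the cliques apart, while one extra vertex needs them merged.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $\rho=1-1/\sqrt2$, which satisfies
\[
\frac{2-\rho}{1-\rho}=\frac{1-\rho}{\rho}=1+\sqrt2.
\]
Choose a small $\eta>0$, and then a finite $p\ge 1$, so that
\begin{equation}\label{eq:choice}
\frac{2-\rho-3\eta}{1-\rho}>c,\qquad\left(\frac\eta2\right)^{1/p}\frac{1-\rho}{\rho}>c.
\end{equation}
All asymptotics below are for $k\to\infty$ with $\eta$ and $p$ fixed.

\paragraph{The instance.} Take positive cliques $D_1,D_2,Q$ of sizes $k,k,4k$, and a set $J\subseteq Q$ of size $\lfloor(1-\rho)k\rfloor$. Add a vertex $v$ with positive edges to $D_1\cup D_2\cup J$. Between $D_1$ and $D_2$, place a positive bipartite graph $H$ such that
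\begin{enumerate}
\item[(i)] every degree in $H$ is within $k^{2/3}$ of $\rho k$, and
\item[(ii)] any $T_1\subseteq D_1$ and $T_2\subseteq D_2$ span at most $\rho|T_1||T_2|+k^{5/3}$ edges of $H$.
\end{enumerate}
Such an $H$ exists for large $k$. Indeed, if each edge is included independently with probability $\rho$, Hoeffding's inequality bounds the failure probability by $4ke^{-2k^{1/3}}+4^ke^{-2k^{4/3}}=o(1)$. All remaining pairs are negative.

\paragraph{The two optima.} The clustering $\{D_1\cup D_2\cup\{v\},\,Q\}$ shows that
\begin{equation}\label{eq:optinf}
\OPT_\infty\le(1-\rho+o(1))k.
\end{equation}
In the clustering $\{D_1\cup\{v\},\,D_2,\,Q\}$, each vertex of $D_1\cup D_2$ pays $(\rho+o(1))k$, the vertex $v$ pays at most $2k$, and each vertex of $Q$ pays at most 1. Hence
\begin{equation}\label{eq:optp}
\OPT_p\le(2k)^{1/p}(\rho+o(1))k.
\end{equation}

\paragraph{No clustering is close to both.} Consider a $c$-approximation for the Min Max objective. By \eqref{eq:choice} and \eqref{eq:optinf}, it has $y(v)<(2-\rho-3\eta)k$ for large $k$. Let $C=C(v)$. We find a set of at least $\eta k$ vertices whose average cost is at least $(1-\rho-o(1))k$.

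\smallskip\noindent\textbf{Case 1:} $|C\cap Q|\ge\eta k$. We have $|C\cap Q|\le|J|+y(v)\le3k$. So each vertex of $C\cap Q$ is cut from at least $k$ positive neighbors, and $C\cap Q$ is the desired set.

\smallskip\noindent\textbf{Case 2:} $|C\cap Q|<\eta k$. Let $c_i=|C\cap D_i|$. Then
\[
y(v)\ge(2k-c_1-c_2)+(1-\rho-\eta)k-1,
\]
so $c_1+c_2\ge(1+\eta)k$ for large $k$. Assume without loss of generality that $c_1\le c_2$. Since $c_2\le k$, we have $c_1\ge\eta k$. A vertex $u\in C\cap D_1$ with $e_u$ positive neighbors in $C\cap D_2$ pays at least
\[
(k-c_1)+(\deg_H(u)-e_u)+(c_2-e_u).
\]
By (ii), the average of $e_u$ over $C\cap D_1$ is at most $\rho c_2+o(k)$. Together with (i), this shows that the average cost in $C\cap D_1$ is at least
\[
(1+\rho)k+(c_2-c_1)-2\rho c_2-o(k)\ge(1-\rho-o(1))k.
\]
So $C\cap D_1$ is the desired set.

\smallskip
In both cases, convexity gives $\|y\|_p\ge(\eta k)^{1/p}(1-\rho-o(1))k$. By \eqref{eq:choice} and \eqref{eq:optp}, this exceeds $c\cdot\OPT_p$ for large $k$.
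\end{proof}

\section{Conclusion}

The best factor for per-vertex rounding of the standard LP is 3 for the one-sided bipartite problem, and it lies between 3 and $7/2$ on complete graphs. We conjecture that it is 3 there as well. By Theorem~\ref{thm:gap}(b), a ratio below 3 for all monotone norms requires a stronger lower bound than this LP, whether the fractional solution is computed or written down by hand.

Two further questions remain. Is the LP gap for Min Max on complete graphs exactly $5/2$? Is there always one clustering within $1+\sqrt2$ of the optimum for every $\ell_p$ objective?

\end{document}
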